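\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,enumitem,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hk}{\mathsf{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}
\newcommand{\inpro}[3][{}]{\langle #2,#3\rangle_{#1}}
\newcommand{\norm}[2][{}]{\|#2\|_{#1}}
\newcommand{\tn}[2][{}]{|\!|\!|#2|\!|\!|_{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
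\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title[Optimal finite dimensional approximation]{Optimal finite dimensional approximation of infinite dimensional stochastic volatility models and semilinear SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of state variables needed to approximate an infinite dimensional Heston model is determined up to constants. The same is done for every semilinear stochastic evolution equation with a quasi-contractive semigroup and Lipschitz coefficients. No approximation with values in a fixed $n$-dimensional space is more accurate in mean square than the first $n$ principal components of the solution, but these components do not satisfy a closed equation. It is shown that a closed stochastic differential equation in $2n-1$ variables attains their accuracy up to a constant. No smoothness, ellipticity or compactness is assumed. The basis is a sharp C\'ea lemma for evolution equations. For every $n$-dimensional subspace and every $m\ge n$, there is a linear system with $m$ states whose squared error, in a weighted $L^2$ norm in time and for all data, is at most $(m+1)/(m+1-n)$ times the squared distance of the solution from the subspace. This constant cannot be lowered, even for the heat equation and even by nonlinear methods. The system is built from an operator-valued obstacle problem. The results cover the heat modulated Heston model with Dirichlet or Neumann boundary conditions, including the case where the volatility is the positive square root of the variance. It is also shown that forward curve models can be approximated at the principal component rate by arbitrage-free factor models.
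\end{abstract}

\maketitle

\section{Introduction}

This paper determines how accurately a stochastic evolution equation in a Hilbert space can be reproduced by a system with finitely many state variables. We first describe how the question arises for forward price models and then state our results.

\subsection{Approximation of stochastic volatility models in infinite dimensions}

Let $X(t,x)$ be the price at time $t$ of a forward contract with time to maturity $x$. Infinite dimensional stochastic volatility models describe its risk-neutral evolution by
\begin{equation}\label{eq:musiela}
X(t)=\cS(t)X(0)+\int_0^t\cS(t-s)\sigma(s)\dd B(s),
\end{equation}
where $\cS$ is the left shift on a Hilbert space of curves and $B$ is a cylindrical Wiener process. In the Heston model of Benth and Simonsen~\cite{BS18}, $\sigma=Y\otimes Z$ for an Ornstein--Uhlenbeck process $Y$ and a process $Z$ of unit norm. Benth, Lord, Di~Nunno and Petersson~\cite{BLDP} let $Y$ solve a stochastic heat equation on the half-line and call the result the HEIDIH model. They derive convergence rates for a finite difference--finite element scheme when $Z$ is constant and the boundary condition is of Dirichlet type. Other boundary conditions are left open in \cite[Section~6]{BLDP}. So is the choice $Z=Y/\norm{Y}$, for which $\sigma$ is the positive square root of the variance $Y\otimes Y$.

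Behind the analysis of any particular scheme lies a more basic question: \emph{how many state variables does a given accuracy require?} There is an obvious lower bound. If $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of $\E\int_0^TX(t)\otimes X(t)\dd t$, then every process $\hat X$ with values in a fixed $n$-dimensional space satisfies
\begin{equation}\label{eq:pca}
\E\int_0^T\norm{X(t)-\hat X(t)}^2\dd t\ \ge\ d_n(X)^2:=\sum_{j>n}\lambda_j .
\end{equation}
Equality holds for the projection of $X$ onto its first $n$ principal components. That projection is not a model, however. Its evolution depends on the discarded components, so simulating it requires $X$ itself.

The usual way of closing the equations is the Galerkin method, and it can lose an arbitrarily large factor. Consider $u'=Au+f$ in $\R^2$ with $Ae_1=\nu e_2$, $Ae_2=-\nu e_1$ and $f=\nu e_1$. The solution $u\equiv e_2$ stays at distance one from $V=\R e_1$, while its Galerkin approximation in $V$ is $\nu t e_1$. For a transport equation such as~\eqref{eq:musiela}, all frequencies $\nu$ are present and there is no smoothing to compensate for them.

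\subsection{A C\'ea lemma for evolution equations}

We show that this loss can always be avoided. Let $A$ generate a contraction semigroup on a Hilbert space $H$, and let $V\subset H$ be \emph{any} subspace of dimension $n$. It need not lie in the domain of $A$. For all $m\ge n$ and $\rho>0$ we construct vectors $\varphi_j,\psi_j$ and an $m\times m$ matrix $M$ with the following property. Whenever $u'=Au+f$ and
\[
z'=Mz+(\inpro{f}{\varphi_j})_{j=1}^m,\qquad z(0)=(\inpro{u(0)}{\varphi_j})_{j=1}^m,\qquad \hat u=\sum_{j=1}^m z_j\psi_j,
\]
we have
\begin{equation}\label{eq:intro}
\int_0^Te^{-\rho t}\norm{u-\hat u}^2\dd t\le\frac{m+1}{m+1-n}\int_0^Te^{-\rho t}\operatorname{dist}(u,V)^2\dd t .
\end{equation}
One system serves for all $T$, all initial values and all forcing terms. The forcing may be a noise, and then~\eqref{eq:intro} holds path by path.

\subsection{Contributions of this paper}

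The construction rests on an obstacle problem in which the unknown is a positive operator. A trace inequality forces the solution to have low rank, and its range supplies the test vectors $\varphi_j$. In this way we
\begin{enumerate}[label=(\roman*)]
\item prove the \textit{quasi-optimality estimate}~\eqref{eq:intro} for every quasi-contractive semigroup and every trial space (Theorem~\ref{thm:main}), and
\item show that its \textit{constant is optimal} for all $m\ge n$, also among nonlinear methods (Proposition~\ref{prop:sharp}).
\end{enumerate}

Since~\eqref{eq:intro} holds for all data, it contains a stability estimate, and this allows nonlinear terms to be evaluated at the approximate solution. We thus
\begin{enumerate}[label=(\roman*),resume]
\item obtain, for \textit{every semilinear equation} with such a semigroup and Lipschitz coefficients, a closed equation in $\R^{2n-1}$ with error at most $Cd_n(X)$ (Theorem~\ref{thm:spde}). For families of equations, the \textit{Kolmogorov width} is attained in the same sense (Corollary~\ref{cor:width}).
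\end{enumerate}
The constant $C$ depends only on the time horizon, the growth bound of the semigroup and the Lipschitz constant. Time can be discretized without any coupling between the step size and $n$.

Returning to forward prices, we
\begin{enumerate}[label=(\roman*),resume]
\item approximate \textit{infinite dimensional Heston models} by finite dimensional ones at the principal component rate (Theorem~\ref{thm:heston}). This includes the HEIDIH model with either boundary condition and with $Z=Y/\norm{Y}$. Finally, we
\item show that the principal component rate is attained by \textit{arbitrage-free} factor models, for an arbitrary volatility process, when errors are discounted by the delivery date (Theorem~\ref{thm:arb}).
\end{enumerate}
The last result is deduced from the Adamyan--Arov--Krein theorem. The others do not use that theorem.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and defines the schemes. The linear theory is developed in Section~\ref{sec:linear} and carried over to semilinear stochastic equations in Section~\ref{sec:spde}. Section~\ref{sec:heston} treats forward price models. Earlier work and the limits of our results are discussed in Section~\ref{sec:discussion}.

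\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and operator theory}

Hilbert spaces are real and separable unless we say otherwise. We write $\cL_2(U,H)$ for the Hilbert--Schmidt operators, $P_V$ for the orthogonal projection onto $V$, and $(u\otimes v)w=\inpro{v}{w}u$. The singular values of a compact operator are $s_1\ge s_2\ge\dots$.

If $f\colon\R\to\R$ is $1$-Lipschitz with $f(0)=0$ and $\Lambda,\Lambda'\in\cL_2(H)$ are self-adjoint, then
\begin{equation}\label{eq:lip}
\norm[\cL_2]{f(\Lambda)-f(\Lambda')}\le\norm[\cL_2]{\Lambda-\Lambda'}.
\end{equation}
Indeed, for eigenbases $(e_i)$, $(e_j')$ with eigenvalues $(\alpha_i)$, $(\alpha_j')$ we have $\inpro{(f(\Lambda)-f(\Lambda'))e_i}{e'_j}=(f(\alpha_i)-f(\alpha_j'))\inpro{e_i}{e_j'}$.

Up to the end of Section~\ref{sec:spde}, $A$ generates a $C_0$-semigroup $S$ on $H$ with
\begin{equation}\label{eq:contr}
\norm{S(t)}\le e^{\omega t},\qquad t\ge0,
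\end{equation}
for some $\omega\ge0$. We fix a filtered probability space satisfying the usual conditions. For $T<\infty$, let $L^2_\cF(H)$ be the space of progressively measurable elements of $L^2(\Omega\times(0,T);H)$. For $\rho\ge0$ we set
\[
\norm[\rho]{u}^2:=\int_0^Te^{-\rho t}\norm{u(t)}^2\dd t,\qquad \tn[\rho]{u}^2:=\E\norm[\rho]{u}^2,\qquad \tn{u}:=\tn[0]{u}.
\]
For $X\in L^2_\cF(H)$, the number $d_n(X)$ in~\eqref{eq:pca} is the minimum of $\tn{(I-P_V)X}$ over $\dim V\le n$.

Let $W$ be a standard cylindrical Wiener process in a Hilbert space $U$. If $\rho=2(\omega+\mu)$ with $\mu>0$, then Young's inequality and the It\^o isometry give
\begin{equation}\label{eq:conv}
\tn[\rho]{\textstyle\int_0^\cdot S(\cdot-s)f(s)\dd s}\le\frac{\tn[\rho]{f}}{\mu},\qquad
\tn[\rho]{\textstyle\int_0^\cdot S(\cdot-s)g(s)\dd W(s)}\le\frac{\tn[\rho]{g}}{\sqrt{2\mu}}
\end{equation}
for $f\in L^2_\cF(H)$ and $g\in L^2_\cF(\cL_2(U,H))$.

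\subsection{Inputs and factor schemes}

For $u\in L^2(0,T;H)$ and $\varphi\in\dom(A^*)$, we define the \emph{input} of $u$ in the direction $\varphi$ by
\[
N^u_\varphi(t):=\inpro{u(t)}{\varphi}-\int_0^t\inpro{u(s)}{A^*\varphi}\dd s .
\]
The input of a solution is known without solving the equation. Indeed, if $u$ is the mild solution of $\dd u=(Au+f)\dd t+g\dd W$, then it is also a weak solution \cite[Section~6.1]{DPZ14}, which means that
\begin{equation}\label{eq:weak}
N^u_\varphi(t)=\inpro{u(0)}{\varphi}+\int_0^t\inpro{f}{\varphi}\dd s+\int_0^t\inpro{g^*\varphi}{\mathrm{d}W}.
\end{equation}

\begin{definition}\label{def:scheme}
An \emph{$m$-factor scheme} consists of vectors $\varphi_1,\dots,\varphi_m\in\dom(A^*)$, vectors $\psi_1,\dots,\psi_m\in H$ and a matrix $M\in\R^{m\times m}$. It approximates $u\in L^2(0,T;H)$ by $Ru:=\sum_jz_j\psi_j$, where $z\in L^2(0,T;\R^m)$ solves
\begin{equation}\label{eq:scheme}
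z(t)=\int_0^tMz(s)\dd s+N(t),\qquad N:=(N^u_{\varphi_j})_{j=1}^m .
\end{equation}
\end{definition}

We have $z(t)=N(t)+\int_0^tMe^{(t-s)M}N(s)\dd s$. Hence $R$ is linear and bounded, and it maps $L^2_\cF(H)$ into itself when applied path by path. A scheme with fewer than $m$ factors becomes an $m$-factor scheme by adding zeros.

\section{Quasi-optimal schemes for linear evolution equations}\label{sec:linear}

The following theorem is the core of the paper. After proving it, we show that its constant is optimal.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:contr}. Let $V\subset H$ have dimension $n\ge1$, let $m\ge n$ and let $\rho>2\omega$. There is an $m$-factor scheme such that
\begin{equation}\label{eq:main}
\norm[\rho]{u-Ru}^2\le\frac{m+1}{m+1-n}\,\norm[\rho]{(I-P_V)u}^2
\end{equation}
for all $T<\infty$ and all $u\in L^2(0,T;H)$.
\end{theorem}

Two lemmas are needed. The first solves an obstacle problem for the Lyapunov operator. One may think of $\Theta$ below as a mass that the semigroup moves until its density $E$ is at most one. The operator $\Pi$ records what has been moved and lives where the density is saturated. Its rank is therefore bounded by the total mass.

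\begin{lemma}\label{lem:obstacle}
Let $\tilde A$ generate a $C_0$-semigroup $\tilde S$ with $\norm{\tilde S(t)}\le e^{-\mu t}$ for some $\mu>0$, and let $\Theta\ge0$ be trace class. There are a finite rank operator $\Pi\ge0$ with range in $\dom(\tilde A^*)$ and an operator $0\le E\le I$ such that, with $K:=\tilde A^*\Pi$,
\begin{equation}\label{eq:obstacle}
K+K^*+\Theta=E,\qquad E\Pi=\Pi,\qquad \rank\Pi+2\mu\trace\Pi\le\trace\Theta .
\end{equation}
\end{lemma}

\begin{proof}
For self-adjoint $\Delta,\Xi\in\cL_2(H)$, write $\mathfrak L\Delta=\Xi$ if
\[
\inpro{\Delta\tilde Ax}{y}+\inpro{\Delta x}{\tilde Ay}=\inpro{\Xi x}{y},\qquad x,y\in\dom(\tilde A).
\]
In that case $\tilde S(t)^*\Delta\tilde S(t)-\Delta=\int_0^t\tilde S(s)^*\Xi\tilde S(s)\dd s$, with an integrand that is continuous in $\cL_2(H)$. The inner product of the left hand side with $\Delta$ is at most $(e^{-2\mu t}-1)\norm[\cL_2]{\Delta}^2$. Dividing by $t$ and letting $t\to0$, we obtain
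\begin{equation}\label{eq:dissipative}
\inpro[\cL_2]{\mathfrak L\Delta}{\Delta}\le-2\mu\norm[\cL_2]{\Delta}^2 .
\end{equation}

We first solve a penalized problem. For $\epsilon>0$ and self-adjoint $\Lambda\in\cL_2(H)$, let
\[
J_\epsilon\Lambda:=\frac1\epsilon\int_0^\infty e^{-t/\epsilon}\tilde S(t)^*\Lambda\tilde S(t)\dd t .
\]
Integration by parts gives $\epsilon\mathfrak LJ_\epsilon\Lambda=J_\epsilon\Lambda-\Lambda$. The map $J_\epsilon$ preserves positivity. It multiplies Hilbert--Schmidt norms, and traces of positive operators, by at most $(1+2\mu\epsilon)^{-1}$. Consequently
\begin{equation}\label{eq:iteration}
\Lambda\mapsto J_\epsilon\big(\epsilon\Theta+(\Lambda-\epsilon I)_+\big)
\end{equation}
maps the closed subset $\{\Lambda\ge0:2\mu\trace\Lambda\le\trace\Theta\}$ of $\cL_2(H)$ into itself. By~\eqref{eq:lip} it is a strict contraction. Let $\Pi_\epsilon$ be its fixed point and set
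\[
\Pi_\epsilon^+:=(\Pi_\epsilon-\epsilon I)_+,\qquad E_\epsilon:=\epsilon^{-1}(\Pi_\epsilon-\Pi_\epsilon^+)=\min(\epsilon^{-1}\Pi_\epsilon,1).
\]
Then
\begin{equation}\label{eq:penalized}
0\le E_\epsilon\le I,\qquad E_\epsilon\Pi_\epsilon^+=\Pi_\epsilon^+,\qquad \mathfrak L\Pi_\epsilon=E_\epsilon-\Theta .
\end{equation}
Taking traces in the fixed point equation yields $(1+2\mu\epsilon)\trace\Pi_\epsilon\le\epsilon\trace\Theta+\trace\Pi_\epsilon-\epsilon\trace E_\epsilon$, that is,
\begin{equation}\label{eq:mass}
\trace E_\epsilon+2\mu\trace\Pi_\epsilon\le\trace\Theta .
\end{equation}

Next we remove the penalization. For $\epsilon,\delta>0$, \eqref{eq:penalized} shows that
\[
\inpro[\cL_2]{E_\epsilon-E_\delta}{\Pi^+_\epsilon-\Pi^+_\delta}=\trace\big((I-E_\delta)\Pi_\epsilon^+\big)+\trace\big((I-E_\epsilon)\Pi_\delta^+\big)\ge0 .
\]
We apply~\eqref{eq:dissipative} to $\Pi_\epsilon-\Pi_\delta$ and use $\Pi_\epsilon=\Pi_\epsilon^++\epsilon E_\epsilon$. This gives
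\[
2\mu\norm[\cL_2]{\Pi_\epsilon-\Pi_\delta}^2\le-\inpro[\cL_2]{E_\epsilon-E_\delta}{\epsilon E_\epsilon-\delta E_\delta}\le(\epsilon+\delta)\trace(E_\epsilon E_\delta)\le(\epsilon+\delta)\trace\Theta .
\]
Moreover $\norm[\cL_2]{E_\epsilon}^2\le\trace\Theta$. Hence $\Pi_\epsilon$ and $\Pi_\epsilon^+$ converge in $\cL_2(H)$ to the same $\Pi\ge0$, and along a sequence $E_\epsilon$ converges weakly in $\cL_2(H)$ to some $E$. Passing to the limit in~\eqref{eq:penalized} gives $0\le E\le I$, $E\Pi=\Pi$ and $\mathfrak L\Pi=E-\Theta$. By Fatou's lemma, \eqref{eq:mass} holds for $E$ and $\Pi$. Since $E\ge0$ is the identity on the range of $\Pi$, we have $\rank\Pi\le\trace E$. This proves the last claim in~\eqref{eq:obstacle}.

For $x\in\dom(\tilde A)$, the equation $\mathfrak L\Pi=E-\Theta$ shows that $y\mapsto\inpro{\Pi x}{\tilde Ay}$ is bounded, so $\Pi x\in\dom(\tilde A^*)$. The subspace $\Pi(\dom(\tilde A))$ is dense in the finite dimensional range of $\Pi$ and hence equals it. Thus $K$ is a bounded operator and $\mathfrak L\Pi=K+K^*$.
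\end{proof}

The second lemma recovers a vector from its projection onto a test space. It is known from data assimilation \cite{MPPY15,BCDDPW17}, and we include the short proof.

\begin{lemma}\label{lem:recovery}
Let $V,\cT\subset H$ be finite dimensional and suppose that $\norm{w}\le\gamma\norm{(I-P_V)w}$ for all $w\in\cT^\perp$. There is a linear map $\Psi\colon\cT\to H$ such that $P_\cT\Psi$ is the identity on $\cT$ and
\[
\norm{y-\Psi P_\cT y}\le\gamma\norm{(I-P_V)y},\qquad y\in H .
\]
\end{lemma}

\begin{proof}
The form $b(x,y):=\inpro{(I-P_V)x}{y}$ is coercive on $\cT^\perp$. For $z\in\cT$ there is therefore a unique $\Psi z\in z+\cT^\perp$ with $b(\Psi z,w)=0$ for all $w\in\cT^\perp$, and it depends linearly on $z$. Given $y$, let $z=P_\cT y$ and $w=y-\Psi z\in\cT^\perp$. Then $b(y,y)=b(\Psi z,\Psi z)+b(w,w)\ge\gamma^{-2}\norm{w}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
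Write $P=P_V$ and set
\[
\kappa:=\frac{m+1}{n}>1,\qquad\gamma^2:=\frac{\kappa}{\kappa-1}=\frac{m+1}{m+1-n}.
\]
We apply Lemma~\ref{lem:obstacle} with $\tilde A=A-\rho/2$, $\mu=\rho/2-\omega$ and $\Theta=\kappa P$, so that $\trace\Theta=m+1$. We have $\Pi\ne0$, since otherwise $\kappa P=E\le I$. Therefore $\rank\Pi<m+1$. The range $\cT\subset\dom(A^*)$ of $\Pi$ thus has dimension at most $m$.

The operator $K$ vanishes on $\cT^\perp$, and $E$ is the identity on $\cT$. For $e\in\cT$ and $w\in\cT^\perp$, the equation $K+K^*=E-\kappa P$ therefore yields
\begin{align}
2\inpro{Ke}{e}&=\norm{e}^2-\kappa\norm{Pe}^2=\kappa\norm{(I-P)e}^2-(\kappa-1)\norm{e}^2,\label{eq:block1}\\
\inpro{Ke}{w}&=-\kappa\inpro{Pe}{w}=\kappa\inpro{(I-P)e}{w},\label{eq:block2}\\
\kappa\norm{Pw}^2&=\inpro{Ew}{w}\le\norm{w}^2.\label{eq:block3}
\end{align}
Inequality~\eqref{eq:block3} is equivalent to $\norm{w}\le\gamma\norm{(I-P)w}$, so Lemma~\ref{lem:recovery} provides a map $\Psi$.

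Let $A_\cT\colon H\to\cT$ be the bounded operator given by $\inpro{A_\cT x}{\varphi}=\inpro{x}{A^*\varphi}$ for $\varphi\in\cT$. With $\Pi^{-1}$ the inverse of $\Pi$ on $\cT$, define
\begin{equation}\label{eq:M}
Mz:=A_\cT z-\kappa\,\Pi^{-1}P_\cT(I-P)z,\qquad z\in\cT .
\end{equation}
Our scheme consists of an orthonormal basis $(\varphi_j)$ of $\cT$, the vectors $\psi_j=\Psi\varphi_j$ and the matrix of $M$. We identify $z$ in~\eqref{eq:scheme} with $\sum_jz_j\varphi_j\in\cT$, so that $Ru=\Psi z$.

Fix $u\in L^2(0,T;H)$ and put
\[
e:=P_\cT u-z\in\cT,\qquad w:=(I-P_\cT)u\in\cT^\perp,\qquad y:=z+w=u-e .
\]
The input cancels in $e$, leaving $e(t)=\int_0^t(A_\cT u-Mz)\dd s$ for almost all $t$. We use this absolutely continuous version. It satisfies $e(0)=0$ and
\[
e'=A_\cT(e+w)+\kappa\,\Pi^{-1}P_\cT(I-P)z .
\]
Since $A^*\Pi e=Ke+\tfrac\rho2\Pi e$ and $\inpro{\Pi e}{w}=0$, it follows from~\eqref{eq:block1} and~\eqref{eq:block2} that
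\begin{align*}
\frac{\mathrm d}{\mathrm dt}\inpro{\Pi e}{e}-\rho\inpro{\Pi e}{e}
&=2\inpro{Ke}{e+w}+2\kappa\inpro{(I-P)e}{z}\\
&=\kappa\norm{(I-P)e}^2+2\kappa\inpro{(I-P)e}{y}-(\kappa-1)\norm{e}^2\\
&=\kappa\norm{(I-P)u}^2-\kappa\norm{(I-P)y}^2-(\kappa-1)\norm{e}^2 .
\end{align*}
On the other hand, $P_\cT y=z$, so $u-Ru$ is the sum of the orthogonal vectors $e\in\cT$ and $y-\Psi z\in\cT^\perp$. By Lemma~\ref{lem:recovery},
\[
(\kappa-1)\norm{u-Ru}^2\le(\kappa-1)\norm{e}^2+\kappa\norm{(I-P)y}^2 .
\]
Combining the last two displays, we find that almost everywhere
\[
\frac{\mathrm d}{\mathrm dt}\big(e^{-\rho t}\inpro{\Pi e}{e}\big)+(\kappa-1)e^{-\rho t}\norm{u-Ru}^2\le\kappa e^{-\rho t}\norm{(I-P)u}^2 .
\]
Integration over $(0,T)$ gives~\eqref{eq:main}, because $e(0)=0$ and $\Pi\ge0$.
\end{proof}

\begin{remark}
The first term in~\eqref{eq:M} is the Galerkin matrix on $\cT$, and the second penalizes the distance from $V$. The construction is explicit. The iteration~\eqref{eq:iteration} converges to $\Pi_\epsilon$, and the proof of Lemma~\ref{lem:obstacle} gives $2\mu\norm[\cL_2]{\Pi_\epsilon-\Pi}^2\le\epsilon(m+1)$.
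\end{remark}

For $u=S(\cdot)x$, the output of an $m$-factor scheme is determined by the $m$ numbers $\inpro{x}{\varphi_j}$. The next result shows that no method with $m$ state variables, depending continuously on the initial value, has a better constant than~\eqref{eq:main}. It applies in particular to the heat semigroup of the HEIDIH model.

\begin{proposition}\label{prop:sharp}
Let $A\le0$ be self-adjoint and unbounded. Let $1\le n\le m$, $T>0$, $\rho\ge0$ and $\gamma_0^2<(m+1)/(m+1-n)$. There is a subspace $V$ of dimension $n$ with the following property. For every continuous $\iota\colon H\to\R^m$ and every map $\Phi\colon\R^m\to L^2(0,T;H)$, some $u=S(\cdot)x$ satisfies
\[
\norm[\rho]{u-\Phi(\iota(x))}^2>\gamma_0^2\,\norm[\rho]{(I-P_V)u}^2 .
\]
\end{proposition}

\begin{proof}
For large $\ell$, choose points $\nu_0,\dots,\nu_m$ in the spectrum of $-A$ with $\nu_0\ge\ell$ and $\nu_{j+1}\ge\ell\nu_j$. Choose unit vectors $e_j$ in the spectral subspaces of $-A$ for the disjoint intervals $[\nu_j-1,\nu_j+1]$. By the Schur--Horn theorem~\cite{H54}, their span contains a subspace $V$ of dimension $n$ with $\inpro{P_Ve_j}{e_j}=n/(m+1)$ for all $j$.

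Let $f_j(t)=\sqrt{2\nu_j}e^{-\nu_jt}$. As $\ell\to\infty$,
\[
\int_0^Te^{-\rho t}f_if_j\dd t=\frac{2\sqrt{\nu_i\nu_j}}{\nu_i+\nu_j+\rho}\big(1-e^{-(\nu_i+\nu_j+\rho)T}\big)\to\delta_{ij}.
\]
Moreover $\norm{S(t)e_j-e^{-\nu_jt}e_j}\le te^{-(\nu_j-1)t}$, whence $\norm[\rho]{\sqrt{2\nu_j}S(\cdot)e_j-f_je_j}\to0$. For a unit vector $c\in\R^{m+1}$, let $x_c=\sum_jc_j\sqrt{2\nu_j}e_j$ and $u_c=S(\cdot)x_c$. Uniformly in $c$, we obtain
\[
\norm[\rho]{u_c}^2\to1,\qquad\norm[\rho]{P_Vu_c}^2\to\frac n{m+1}.
\]
Fix $\ell$ so large that $\norm[\rho]{u_c}^2>\gamma_0^2\norm[\rho]{(I-P_V)u_c}^2$ for all $c$. By the Borsuk--Ulam theorem there is a $c$ with $\iota(x_c)=\iota(-x_c)$. The solutions $u_c$ and $-u_c$ then have the same approximation, so one of the two errors is at least $\norm[\rho]{u_c}$.
\end{proof}

With $m=n$ the best constant is thus $\sqrt{n+1}$. A constant independent of $n$ requires $m\ge(1+\epsilon)n$ for some $\epsilon>0$, and every $\epsilon>0$ suffices.

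\section{Closed approximations of semilinear stochastic equations}\label{sec:spde}

We now consider the mild equation
\begin{equation}\label{eq:spde}
X=O+\cN(X),\qquad \cN(u)(t):=\int_0^tS(t-s)F(s,u(s))\dd s+\int_0^tS(t-s)G(s,u(s))\dd W(s).
\end{equation}
Typically $O(t)=S(t)X(0)$. It may also contain the stochastic convolution of an additive noise that is too rough to take values in $H$.

\begin{assumption}\label{ass:spde}
We have $O\in L^2_\cF(H)$. For each $x\in H$, $F(\cdot,x)\in L^2_\cF(H)$ and $G(\cdot,x)\in L^2_\cF(\cL_2(U,H))$. Both coefficients are Lipschitz in $x$ with a deterministic constant $L$.
\end{assumption}

By~\eqref{eq:conv}, $\cN$ is a strict contraction in $\tn[\rho]{\cdot}$ for large $\rho$. Hence~\eqref{eq:spde} has a unique solution in $L^2_\cF(H)$.

To include a discretization in time, let $t_i=ik$ for a step size $k>0$. Set $D_ku=0$ on $[0,k)$ and
\[
D_ku(t):=\frac1k\int_{t_{i-1}}^{t_i}u(s)\dd s,\qquad t\in[t_i,t_{i+1}),\ i\ge1 .
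\]
Let $D_0$ be the identity. The operator $D_k$ preserves progressive measurability. Since the weight $e^{-\rho t}$ is nonincreasing, Jensen's inequality gives $\norm[\rho]{D_ku}\le\norm[\rho]{u}$.

Given an $m$-factor scheme, we approximate $X$ by $\hat X=\sum_jz_j\psi_j$, where
\begin{equation}\label{eq:closed}
z_j(t)=N^O_{\varphi_j}(t)+\int_0^t\big((Mz)_j+\inpro{F(s,D_k\hat X)}{\varphi_j}\big)\dd s+\int_0^t\inpro{G(s,D_k\hat X)^*\varphi_j}{\mathrm dW}.
\end{equation}
This system does not involve $X$. If $O=S(\cdot)X(0)$ and $k=0$, it is an It\^o equation in $\R^m$ with $z_j(0)=\inpro{X(0)}{\varphi_j}$.

\begin{theorem}\label{thm:spde}
Assume~\eqref{eq:contr}. Let $V\subset H$ have dimension $n\ge1$, let $L\ge0$ and put $\mu=1+10L+50L^2$. There is a $(2n-1)$-factor scheme, depending only on $A$, $\omega$, $V$ and $L$, with the following property. For all $T<\infty$, all $k\ge0$ and all $O,F,G$ satisfying Assumption~\ref{ass:spde}, the system~\eqref{eq:closed} has a unique solution in $L^2_\cF(\R^{2n-1})$, and
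\begin{equation}\label{eq:spde-error}
\tn{X-\hat X}\le e^{(\omega+\mu)T}\Big(2\sqrt2\,\tn{(I-P_V)X}+\tn{X-D_kX}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Take the scheme of Theorem~\ref{thm:main} with $m=2n-1$ and $\rho=2(\omega+\mu)$. Applying~\eqref{eq:main} to each path gives
\begin{equation}\label{eq:stable}
\tn[\rho]{u-Ru}\le\sqrt2\,\tn[\rho]{(I-P_V)u},\qquad\tn[\rho]{Ru}\le(1+\sqrt2)\tn[\rho]{u}
\end{equation}
for all $u\in L^2_\cF(H)$. By~\eqref{eq:conv}, the Lipschitz constant of $\cN$ in this norm is at most $L/\mu+L/\sqrt{2\mu}\le1/5$. That of $R\cN$ is therefore at most $1/2$.

By~\eqref{eq:weak}, the system~\eqref{eq:closed} is~\eqref{eq:scheme} for $u=O+\cN(D_k\hat X)$. Its solutions thus correspond one-to-one to those of
\[
\hat X=RO+R\cN(D_k\hat X),
\]
and this equation has a unique solution by the contraction principle. Since $RX=RO+R\cN(X)$, we have $X-\hat X=(X-RX)+R\cN(X)-R\cN(D_k\hat X)$. Therefore
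\[
\tn[\rho]{X-\hat X}\le\sqrt2\,\tn[\rho]{(I-P_V)X}+\tfrac12\tn[\rho]{X-D_kX}+\tfrac12\tn[\rho]{X-\hat X}.
\]
We absorb the last term and use $e^{-\rho T/2}\tn{\cdot}\le\tn[\rho]{\cdot}\le\tn{\cdot}$.
\end{proof}

In calibration, one scheme has to serve a whole family of models. Let $\cM$ be any family of data $(O,F,G)$ satisfying Assumption~\ref{ass:spde} with a common $L$. Define
\[
d_n(\cM):=\inf_{\dim V\le n}\ \sup_{\cM}\tn{(I-P_V)X},\qquad a_m(\cM):=\inf\ \sup_\cM\tn{X-\hat X},
\]
where the second infimum is over all $m$-factor schemes and $\hat X$ is given by~\eqref{eq:closed} with $k=0$. The first quantity is the Kolmogorov width of the family with respect to spatial subspaces. For a single equation it equals $d_n(X)$.

\begin{corollary}\label{cor:width}
With $C=2\sqrt2e^{(\omega+\mu)T}$, we have for all $n\ge1$
\[
d_{2n-1}(\cM)\le a_{2n-1}(\cM)\le C\,d_n(\cM).
\]
In particular, for every $\beta>0$, $a_m(\cM)=O(m^{-\beta})$ if and only if $d_m(\cM)=O(m^{-\beta})$.
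\end{corollary}

\begin{proof}
The first inequality holds because $\hat X$ takes values in the span of the $\psi_j$. The second is Theorem~\ref{thm:spde}. The last claim follows since both sequences are nonincreasing.
\end{proof}

\section{Approximation of forward price models}\label{sec:heston}

\subsection{Finite dimensional Heston models}

Consider the system
\begin{equation}\label{eq:heston}
X(t)=\cS(t)X(0)+\int_0^t\cS(t-s)\Gamma(Y(s))\dd B(s),\qquad \mathrm dY=\cA Y\dd t+\mathrm dW,
\end{equation}
on a Hilbert space $\cH$ of curves. Here either $\Gamma(y)=y\otimes\eta$ for a unit vector $\eta\in\cH$, or $\Gamma(y)=y\otimes y/\norm[\cH]{y}$ with $\Gamma(0)=0$. These are the choices $Z=\eta$ and $Z=Y/\norm[\cH]{Y}$ of~\cite{BS18}. In this subsection $W$ denotes the noise driving the volatility.

\begin{assumption}\label{ass:heston}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The shift $\cS$ is a contraction $C_0$-semigroup on $\cH$, $X(0)\in\cH$, and $B$ is a cylindrical Wiener process in $\cH$ with bounded covariance $Q_B$.
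\item The operator $\cA$ generates a contraction $C_0$-semigroup on a Hilbert space $\cK\hookrightarrow\cH$, and $Y\in L^2_\cF(\cK)$ is a weak solution. That is, $N^Y_\varphi=\inpro[\cK]{Y(0)}{\varphi}+W_\varphi$ for $\varphi\in\dom(\cA^*)$, where the real processes $W_\varphi$ and $B$ are jointly Wiener.
\end{enumerate}
\end{assumption}

Independence of $B$ and $W$ is not required.

\begin{remark}\label{rem:heidih}
In the HEIDIH model, $\cH=\cH^r:=H^r(\R^+)\oplus\R$ and $\cA=a\Delta$, and $W$ is a Wiener process with values in $H^{r_W}(\R^+)$ for some $r_W\ge0$. Set $r_0=1+\min(r_W,1/2)$ for Dirichlet and $r_0=1+\min(r_W,3/2)$ for Neumann boundary conditions. Let $1/2<r<r_0$ with $r\le2$, let $Y(0)\in\dom((1-\cA)^{r_0/2})$ and take $\cK=\dom((1-\cA)^{r/2})$. By \cite[Theorem~4.1]{BLDP}, $Y$ is H\"older continuous in $L^2(\Omega;\cK)$ with exponent $\min(1,r_0-r)/2$. Assumption~\ref{ass:heston} then holds with $W_\varphi=\inpro[L^2]{W}{(1-\cA)^r\varphi}$. For $\varphi$ in the domain of all powers of $\cA$ this is the weak form of the heat equation in $L^2(\R^+)$, and the general case follows by density. The H\"older continuity also gives
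\[
\tn{Y-D_kY}\le Ck^{\min(1,r_0-r)/2},\qquad 0<k\le1 .
\]
\end{remark}

Let $(\varphi^X_j,\psi^X_j,M_X)$ and $(\varphi^Y_j,\psi^Y_j,M_Y)$ be $m$-factor schemes in $\cH$ and $\cK$. We introduce two matrices and two $\R^m$-valued Wiener processes by
\[
\mathbf J_{ij}=\inpro[\cH]{\psi^Y_j}{\varphi^X_i},\qquad\mathbf G_{ij}=\inpro[\cH]{\psi^Y_i}{\psi^Y_j},\qquad b_j=\inpro[\cH]{B}{\psi^Y_j},\qquad w_j=W_{\varphi^Y_j}.
\]
For $Z=Y/\norm[\cH]{Y}$, the approximating model is
\begin{equation}\label{eq:finite-heston}
\mathrm dy=M_Yy\dd t+\mathrm dw,\qquad
\mathrm dx=M_Xx\dd t+\mathbf J\bar y\,\frac{\bar y^\top\mathrm db}{\sqrt{\bar y^\top\mathbf G\bar y}},\qquad\bar y:=D_ky,
\end{equation}
with $x_j(0)=\inpro[\cH]{X(0)}{\varphi^X_j}$ and $y_j(0)=\inpro[\cK]{Y(0)}{\varphi^Y_j}$. The fraction is read as zero when its denominator vanishes. For $Z=\eta$ it is replaced by $\mathrm d\inpro[\cH]{B}{\eta}$. We put $\hat X=\sum_jx_j\psi^X_j$ and $\hat Y=\sum_jy_j\psi_j^Y$.

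\begin{theorem}\label{thm:heston}
Let Assumption~\ref{ass:heston} hold. For every $n\ge1$ there are schemes with $m=2n-1$ such that, for all $k\ge0$,
\[
\tn{X-\hat X}+\tn{Y-\hat Y}\le C\big(d_n(X)+d_n(Y)+\tn{Y-D_kY}\big).
\]
Here $X$ is measured in $\cH$ and $Y$ in $\cK$. The constant $C$ depends only on $T$, $\norm{Q_B}$ and the norm $c$ of the embedding $\cK\hookrightarrow\cH$. Conversely, the left hand side is at least $d_m(X)+d_m(Y)$ for any approximations with values in fixed $m$-dimensional subspaces.
\end{theorem}

\begin{proof}
For both choices of $\Gamma$,
\begin{equation}\label{eq:gamma-lip}
\norm[\cL_2(\cH)]{\Gamma(v)-\Gamma(v')}\le\sqrt2\,\norm[\cH]{v-v'}.
\end{equation}
This is clear for $Z=\eta$, and also if $v=0$ or $v'=0$. Otherwise, let $\alpha$ be the cosine of the angle between $v$ and $v'$. Since $1-\alpha^2\le2(1-\alpha)$,
\[
\norm[\cL_2]{\Gamma(v)-\Gamma(v')}^2=(\norm{v}-\norm{v'})^2+2\norm{v}\norm{v'}(1-\alpha^2)\le2\norm{v-v'}^2 .
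\]

Apply Theorem~\ref{thm:main} with $\rho=1/T$ and $m=2n-1$ to the spans of the first $n$ principal components of $X$ and of $Y$. Call the resulting operators $R_X$ and $R_Y$. Both satisfy~\eqref{eq:stable}. We have $\hat Y=R_YY$, so $\tn[\rho]{Y-\hat Y}\le\sqrt2d_n(Y)$.

Let $\tilde X$ be given by the first formula in~\eqref{eq:heston} with $D_k\hat Y$ in place of $Y$. By~\eqref{eq:weak}, the second equation in~\eqref{eq:finite-heston} says that $\hat X=R_X\tilde X$. From~\eqref{eq:conv} with $2\mu=1/T$ and~\eqref{eq:gamma-lip},
\[
\tn[\rho]{X-\tilde X}\le c\sqrt{2T\norm{Q_B}}\,\big(\tn[\rho]{Y-D_kY}+\tn[\rho]{Y-\hat Y}\big).
\]
Finally, $X-\hat X=(X-R_XX)+R_X(X-\tilde X)$ gives
\[
\tn[\rho]{X-\hat X}\le\sqrt2\,d_n(X)+(1+\sqrt2)\tn[\rho]{X-\tilde X}.
\]
Removing the weight costs a factor $e^{1/2}$. The converse is~\eqref{eq:pca}.
\end{proof}

The obstacle to $Z=Y/\norm[\cH]{Y}$ identified in~\cite{BLDP} is the evaluation of a fractional Sobolev norm and inner product in each time step. In~\eqref{eq:finite-heston} these are $(\bar y^\top\mathbf G\bar y)^{1/2}$ and $\bar y^\top\mathrm db$, where $\mathbf G$ and the covariance of $b$ are computed once. For $k>0$, the vector $(x,y,\int y\dd t)$ solves a linear equation with frozen coefficients on each step, so the step is conditionally Gaussian and can be sampled exactly. The error bound contains no terms for truncating the half-line or interpolating the noise. Since $\cH^r$ embeds in the bounded continuous functions, it also controls $\E\int_0^T\sup_{x\ge0}|X(t,x)-\hat X(t,x)|^2\dd t$.

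\subsection{Arbitrage-free factor models}

The forward prices $t\mapsto\hat X(t,\tau-t)$ produced above need not be martingales. If the approximation is to be used as a market model of its own, it should again have the form~\eqref{eq:musiela}. This is achieved by placing the initial curve and the volatility in a finite dimensional shift invariant space, which necessarily consists of exponential polynomials. Principal components are rarely of this kind. We show that the restriction nevertheless costs only constant factors.

Fix $\rho>0$ and $r>1/2$. Let $X$ be given by~\eqref{eq:musiela} for all $t\ge0$, where now $B$ is a standard cylindrical Wiener process in $U$. We assume that $X(0)\in L^2(\Omega,\cF_0;\cH^r)$, and that $\sigma$ is progressively measurable with $\E\int_0^\infty e^{-\rho s}\norm[\cL_2(U,\cH^r)]{\sigma(s)}^2\dd s<\infty$. Nothing else is assumed about the volatility. Errors are discounted by the delivery date $t+x$:
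\[
[X]^2:=\E\int_0^\infty\!\!\int_0^\infty e^{-\rho(t+x)}X(t,x)^2\dd x\dd t .
\]
Let $L^2_\rho=L^2(\R^+,e^{-\rho x}\dd x)$ and $L^2_*=L^2(\R^+,xe^{-\rho x}\dd x)$. Both contain $\cH^r$ continuously. We denote by $\delta_n(X)$ the infimum of $[X-X']$ over all processes $X'$ with values in a fixed $n$-dimensional subspace of $L^2_\rho$. This is the principal component error in the present norm.

\begin{theorem}\label{thm:arb}
For every $n\ge1$ there is a shift invariant space $V\subset L^2_\rho\cap L^2_*$ of real exponential polynomials with $\dim V\le4n$ and the following property. If $P_*$ is the orthogonal projection of $L^2_*$ onto $V$, then
\begin{equation}\label{eq:XV}
X^V(t):=\cS(t)P_*X(0)+\int_0^t\cS(t-s)P_*\sigma(s)\dd B(s)
\end{equation}
satisfies $[X-X^V]\le2\,\delta_n(X)$. The process $X^V$ takes values in $V$, and $(X^V(t,\tau-t))_{t\le\tau}$ is a martingale for every $\tau$.
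\end{theorem}

The proof uses the following result. Let $\cE$ be a separable complex Hilbert space and let $\cS^*$ denote the right shift on unweighted $L^2$ spaces. A bounded operator $\Hk\colon L^2(\R^+;\mathbb C)\to L^2(\R^+;\cE)$ is \emph{Hankel} if $\Hk\cS^*(s)=\cS(s)\Hk$ for all $s\ge0$. The vector-valued Adamyan--Arov--Krein theorem of Treil~\cite{T85}, see also \cite[Chapter~4, Section~3]{P03}, states that for every compact Hankel operator $\Hk$ and every $N$ there is a Hankel operator $\Hk'$ with
\begin{equation}\label{eq:aak}
\rank\Hk'\le N,\qquad\norm{\Hk-\Hk'}=s_{N+1}(\Hk).
\end{equation}
The references treat the discrete shift, which is the Cayley transform of the generator of $\cS^*$ written in the Laguerre basis.

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
The It\^o isometry and a change of variables give
\begin{equation}\label{eq:isometry}
[X]^2=\E\norm[L^2_*]{X(0)}^2+\E\int_0^\infty e^{-\rho s}\norm[\cL_2(U,L^2_*)]{\sigma(s)}^2\dd s .
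\end{equation}
The same identity holds for data with values in $\cH^r+V$, for any $V$ as in the statement.

Let $\sigma(s,x)\in U$ represent the functional $\xi\mapsto(\sigma(s)\xi)(x)$. Set
\[
h(x):=e^{-\rho x/2}\big(X(0,x),\sigma(\cdot,x)\big)\in L^2(\Omega)\oplus L^2(\Omega\times\R^+,\IP\otimes e^{-\rho s}\dd s;U).
\]
The function $h$ is continuous. We let $\cE$ be the complexified closed span of its values. The Hankel operator $(\Hk u)(t)=\int_0^\infty h(t+x)u(x)\dd x$ is Hilbert--Schmidt, with $\norm[\cL_2]{\Hk}^2=\int_0^\infty x\norm{h(x)}^2\dd x=[X]^2$. For real $u\in L^2(\R^+)$, the It\^o isometry also gives
\[
\E\int_0^\infty e^{-\rho t}\inpro[L^2_\rho]{X(t)}{e^{\rho\,\cdot/2}u}^2\dd t=\norm{\Hk u}^2 .
\]
Hence $\Hk^*\Hk$ is unitarily equivalent to the complexification of $\E\int_0^\infty e^{-\rho t}X\otimes X\dd t$ on $L^2_\rho$. With $s_j=s_j(\Hk)$, it follows that $\delta_n(X)^2=\sum_{j>n}s_j^2$.

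Take $\Hk'$ from~\eqref{eq:aak} with $N=2n$. Then $s_j(\Hk-\Hk')\le s_{2n+1}$ for all $j$, and $s_j(\Hk-\Hk')\le s_{j-2n}$ for $j>2n$. Using the first bound for $j\le4n$ and the second for $j>4n$, we get
\begin{equation}\label{eq:hs}
\norm[\cL_2]{\Hk-\Hk'}^2\le4n\,s_{2n+1}^2+\sum_{j>2n}s_j^2\le4\,\delta_n(X)^2 .
\end{equation}

Write the integral kernel of $\Hk'$ as $a(t)^\top v(x)=\sum_{i=1}^da_i(t)v_i(x)$, where $d\le2n$ and both families are linearly independent. The null space of $\Hk'$ is invariant under right shifts. Its annihilator, the span of the $v_i$, is therefore invariant under left shifts. Thus $v(x)=e^{x\Lambda}v(0)$ for a matrix $\Lambda$, and the $v_i$ are exponentially decaying exponential polynomials. The Hankel relation now reads $a(t+s)^\top=a(t)^\top e^{s\Lambda}$, so $a(t)^\top e^{-t\Lambda}$ is almost everywhere equal to a constant $c^\top$ with $c\in\cE^d$. The kernel is therefore $h'(t+x)$, where $h'=\sum_ic_iv_i$.

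Let $V$ be the real span of the functions $e^{\rho x/2}\operatorname{Re}v_i$ and $e^{\rho x/2}\operatorname{Im}v_i$. It is shift invariant, lies in $L^2_\rho\cap L^2_*$ and has dimension at most $4n$. Let $(\xi_l)$ be a real orthonormal basis of $\cE$. Each function $e^{\rho\,\cdot/2}\inpro{\operatorname{Re}h'}{\xi_l}$ belongs to $V$. By~\eqref{eq:isometry} and the best approximation property of $P_*$,
\[
[X-X^V]^2=\sum_l\norm[L^2_*]{(I-P_*)e^{\rho\,\cdot/2}\inpro{h}{\xi_l}}^2\le\int_0^\infty x\norm{h-\operatorname{Re}h'}^2\dd x\le\norm[\cL_2]{\Hk-\Hk'}^2 .
\]
Together with~\eqref{eq:hs} this proves the estimate. Shift invariance shows that $X^V$ takes values in $V$. Evaluating~\eqref{eq:XV} at $x=\tau-t$ gives $(P_*X(0))(\tau)$ plus a square integrable It\^o integral whose integrand does not depend on $t$, which proves the martingale property.
\end{proof}

For the Heston model, the two constructions combine into a closed market model.

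\begin{corollary}
Let Assumption~\ref{ass:heston} hold for all $T$ with $\cH=\cH^r$, and let $\E\int_0^\infty e^{-\rho t}\norm[\cK]{Y}^2\dd t$ be finite. For every $n\ge1$ there is a forward curve model $\hat X$, given by a linear function of a Markov diffusion of dimension at most $6n-1$, whose forward prices are martingales and which satisfies
\[
[X-\hat X]\le2\,\delta_n(X)+C\min_{\dim V'\le n}\Big(\E\int_0^\infty e^{-\rho t}\norm[\cK]{(I-P_{V'})Y}^2\dd t\Big)^{1/2}.
\]
The constant $C$ does not depend on $n$.
\end{corollary}

\begin{proof}
Let $\hat Y=RY$, where $R$ comes from Theorem~\ref{thm:main} for a minimizing $V'$, the given $\rho$ and $m=2n-1$. This scheme does not depend on $T$, so~\eqref{eq:main} extends to $T=\infty$. Apply Theorem~\ref{thm:arb} to $\sigma=\Gamma(Y)Q_B^{1/2}$, and define $\hat X$ by~\eqref{eq:XV} with $\Gamma(\hat Y)$ in place of $\Gamma(Y)$. The pair formed by $\hat X\in V$ and the coordinates $y$ of $\hat Y$ solves an autonomous Lipschitz equation, and the martingale property holds as before. By~\eqref{eq:isometry} and~\eqref{eq:gamma-lip},
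\[
[X^V-\hat X]^2\le C\,\E\int_0^\infty e^{-\rho t}\norm[\cK]{Y-\hat Y}^2\dd t .
\]
The claim follows from~\eqref{eq:main}.
\end{proof}

\section{Discussion and future research}\label{sec:discussion}

We have shown that closing the equations costs at most a factor two in dimension and a constant in accuracy, compared with the best projection of the exact solution. It remains to place this among earlier results.

For forward curves, exact finite dimensional realizations exist only under strong structural conditions~\cite{FT03}. Benth and Kr\"uhner~\cite{BK18} construct arbitrage-free approximations from a fixed system of exponentials and obtain rates under additional smoothness. The rates of~\cite{BLDP} are likewise tied to one discretization and to regularity of the noise. Theorems~\ref{thm:heston} and~\ref{thm:arb} instead compare each model with its own best subspace, so they inherit the rate of any method that works in fixed finite dimensional spaces, measured in the same norm.

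Quasi-optimality for evolution equations has mostly been studied in the parabolic case. There the Galerkin method is quasi-optimal in the energy norm exactly when the $L^2$ projection is stable in that norm~\cite{TV16}, and error estimates for principal component bases go back to~\cite{KV01}. For transport problems, the discontinuous Galerkin method can lose half an order on general meshes~\cite{JP86,P91}. Petrov--Galerkin methods with optimal test spaces~\cite{DHSW12} avoid such losses, but a space-time variational problem does not in general yield an adapted approximation. In systems theory, the errors of balanced truncation and Hankel norm approximation are expressed through Hankel singular values of a given input-output map~\cite{G84}. These values are related to widths in~\cite{UG19}, and stochastic systems are treated in~\cite{BR15}. We are not aware of an earlier estimate of the form~\eqref{eq:main}, with any constant independent of the generator and the trial space.

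Several ingredients of the proof have precedents. That a reduced order filter corresponds to a low rank solution of a matrix inequality is familiar from $H^\infty$ filtering~\cite{GW97}. Complementarity problems for the matrix Lyapunov map were studied by Gowda and Song~\cite{GS00}, and our penalization is the Yosida approximation from monotone operator theory~\cite{B73}. Lemma~\ref{lem:recovery} is from~\cite{MPPY15,BCDDPW17}. The new steps are the rank bound in Lemma~\ref{lem:obstacle} and its use in~\eqref{eq:M}. The ratio $(m+1)/(m+1-n)$ also appears, by a different argument, in column subset selection~\cite{GS12}.

Our results have two limitations. First, errors are integrated over time, whereas those of~\cite{BLDP} hold at each grid point. We do not know whether an analogue of~\eqref{eq:main} holds uniformly in time. Second, we count state variables and not arithmetic operations. The matrices are dense in general, and we give no bound on the cost of computing the principal components or the operator $\Pi$. It would be of interest to find sparse schemes with a comparable constant when $V$ is a finite element space. Other open directions are semigroups that do not satisfy~\eqref{eq:contr} and nonlinearities that are only monotone or locally Lipschitz.

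\end{document}
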